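\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Bulk and surface dispersion curves for a Bose gas with non-point interaction \\ under zero boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Small oscillations of a Bose gas bounded by hard walls are studied in any dimension $d$ for a repulsive potential of finite range. The Gross equation is linearized about its exact, nonuniform ground state. For a vessel of arbitrary shape and every density below crystallization, the number of levels is proved to follow the Bogolyubov law $E_b(k)$ up to a boundary term. This excludes the bulk curve with the factor $q=2^{-d}$ proposed by Tomchenko. For $d\geq2$, a wall nevertheless creates a second curve. If the gas is dilute or the potential is positive definite, a plane wall binds exactly one long-wave mode, $E_s(p)=E_b(p)[1-\ell^2p^2/2+O(p^4)]$, and the length $\ell$ is a sum of two positive integrals. For a non-point potential at low density, this mode is slower than sound: $E_s=cp[1-\alpha p^2+O(p^4)]$, where $\alpha\to\langle r^2\rangle/3d$. The wall then lowers the Landau critical velocity. The coefficient $\alpha$ vanishes for the point potential.
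\end{abstract}

\maketitle

\section{Introduction}

Under periodic boundary conditions (BCs), the oscillations of a weakly interacting Bose gas of density $n$ obey the law
\begin{equation}
E(k)=\sqrt{\left(\frac{\hbar^2k^2}{2m}\right)^2+qn\nu(k)\frac{\hbar^2k^2}{m}}
\label{law}
\end{equation}
with $q=1$, where $\nu$ is the Fourier transform of the potential $U$ \cite{bog}. We denote this Bogolyubov law by $E_b(k)$. It follows from the Gross equation \cite{gross}
\begin{equation}
i\hbar\,\partial_t\Psi=-\frac{\hbar^2}{2m}\Delta\Psi+\Psi\int U(x-y)|\Psi(y,t)|^2dy .
\label{gross}
\end{equation}

Tomchenko argued that walls, combined with a non-point interaction, give a second law, with $q=2^{-d}$ in a $d$-dimensional box \cite{liquid}. In Ref.~\cite{source}, he solved the linearized Eq.~(\ref{gross}) numerically for $d=1$ under zero BCs, neglecting the nonuniformity of the ground state. He reported two curves, with $q=1$ and $q\approx1/2$. His later approximate diagonalization of the one-dimensional Hamiltonian at weak coupling gave only $q=1$ \cite{later}, in agreement with the exact solution for point bosons \cite{gaudin}.

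For $d\geq2$, the closest results concern the point potential. Pikhitsa and Fischer \cite{pikh,pf} described a phonon branch bound to a hard wall, using the explicit $\tanh$ profile of the condensate; see also Ref.~\cite{kt} on the oscillations of a plane dark soliton. Gui and Zhang \cite{gz} justified the hydrodynamic limit under zero BCs. For a non-point potential, the profile is not known explicitly. Lewin and Nam \cite{ln} proved that the uniform state is a ground state of the infinite system up to a critical density $n_c>0$. We know of no rigorous description of the oscillation spectrum of such a gas with walls in $d\geq2$.

Below, we determine what the walls do to this spectrum. In section~\ref{sec3}, we prove that $q=1$ in every dimension, for every shape of the vessel and all $n<n_c$. In smooth convex vessels, we also obtain the individual levels. In section~\ref{sec4}, we prove that a second curve does exist for $d\geq2$. It is a surface curve, and its cubic term at low density arises entirely from the non-point character of the interaction. Sections~\ref{sec5} to \ref{sec7} discuss the structure of the solutions, the thermodynamics, and the relation to experiment.

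\section{Basic equations}
\label{sec2}

We set $\hbar=2m=1$ and take $U(x)=g\delta(x)+u(|x|)$. Here $g\geq0$, and $u\geq0$ is integrable and vanishes for $|x|>a$. If $g=0$, we require $u\geq\mathrm{const}>0$ near the origin. This class contains the point potential and the step potential of Ref.~\cite{source}. We fix the chemical potential $\mu>0$ and put
\begin{gather*}
n=\mu/\nu(0),\qquad W=nU,\qquad w(k)=n\nu(k),\qquad b(k)=k^2+2w(k),\\
E_b(k)=k\sqrt{b(k)},\qquad c=\sqrt{2\mu},\qquad
m_2=\frac{\langle r^2\rangle}{d}=\frac{\int|x|^2U\,dx}{d\,\nu(0)}\leq\frac{a^2}{d}.
\end{gather*}
A kernel such as $W$ also denotes the operator of convolution with it. The positive constants $C$ and $\gamma$ may change from line to line and never depend on the size of the vessel.

The vessel is a bounded connected open set $\Omega\subset\mathbb R^d$ whose lowest Dirichlet eigenvalue is below $\mu$. The distance from $x$ to the walls is $\zeta(x)$. Functions in $H_0^1(\Omega)$ are extended by zero. A ground state is $\Psi=\sqrt n\,\phi\,e^{-i\mu t}$, where $\phi\geq0$ is any minimizer in $H^1_0(\Omega)$ of
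\[
G(\phi)=\int(|\nabla\phi|^2-\mu\phi^2)+\tfrac12\langle\phi^2,W\phi^2\rangle .
\]
It is positive in $\Omega$ and satisfies
\begin{equation}
-\Delta\phi+(V-\mu)\phi=0,\qquad V=W\rho,\qquad\rho=\phi^2 .
\label{gs}
\end{equation}

The crystallization density $n_c\leq\infty$ of Ref.~\cite{ln} is the supremum of those $n$ for which
\[
F(f)=\int|\nabla f|^2+\tfrac12\langle f^2-1,W(f^2-1)\rangle\geq0
\quad\text{for all real } f\in1+C_c^\infty(\mathbb R^d).
\]
If $\nu\geq0$, then $n_c=\infty$. In general, the inequality
\begin{equation}
(f(x)^2-1)(f(y)^2-1)\geq-(f(x)-f(y))^2
\label{elem}
\end{equation}
gives $F(f)\geq(1-\mu m_2/2)\int|\nabla f|^2$, so $n/n_c\leq\mu m_2/2$. We always assume $n<n_c$. Since $F$ is affine in $n$,
\begin{equation}
F(f)\geq\vartheta\int|\nabla f|^2,\qquad\vartheta=1-n/n_c>0 .
\label{theta}
\end{equation}
Expansion about $f=1$ gives $b(k)\geq\vartheta k^2$. As $b(0)=2\mu$, we have $\inf b>0$.

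\subsection{The ground state}

We first bound $\phi$ independently of $\Omega$. Fix a small radius, and let $Q$ be the largest integral of $\rho$ over a ball of this radius. From $-\Delta\phi\leq\mu\phi$, we get $\phi\leq e^{\mu}e^{\Delta}\phi$, hence $\|\phi\|_\infty^2\leq CQ$. Multiply Eq.~(\ref{gs}) by $\eta^2\phi$, where the cutoff $\eta$ equals 1 on a maximizing ball. The repulsion near the origin gives
\[
C^{-1}Q^2\leq\int V\rho\eta^2\leq\int(\mu\eta^2+|\nabla\eta|^2)\rho\leq CQ .
\]
Thus $\|\phi\|_\infty\leq C$. (Such bounds are proved for more general potentials in Ref.~\cite{ln}.)

Next, we prove that
\begin{equation}
|\phi(x)-1|+|V(x)-\mu|\leq Ce^{-\gamma\zeta(x)} .
\label{decay}
\end{equation}
In particular, $n$ is the density far from the walls. Since $w(k)\geq\mu(1-a^2k^2/2)$, we have $F(f)\geq\frac\mu2\|f-1\|^2-C\|\nabla f\|^2$ for uniformly bounded $f\geq0$. Together with (\ref{theta}), this yields
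\begin{equation}
F(f)\geq C^{-1}\|f-1\|^2_{H^1}.
\label{coerc}
\end{equation}

We now use Widman's hole-filling argument \cite{widman}. Put $v=\phi-1$, and let $I(r)$ be the integral of $|\nabla v|^2+v^2$ over the ball of radius $r$ about $x$. For $a<r<\zeta(x)-a-2$, take a cutoff $0\leq\eta\leq1$ that equals 1 within radius $r$ and 0 beyond radius $r+1$. Set $\phi_1=1+\eta v$ and $\phi_2=1+(1-\eta)v$. Then
\[
\phi^2-1=(\phi_1^2-1)+(\phi_2^2-1)+2\eta(1-\eta)v^2 .
\]
Expanding $G$ and using $\int W=\mu$, we obtain
\[
0\geq G(\phi)-G(\phi_2)\geq F(\phi_1)-C[I(r+a+1)-I(r-a)] .
\]
Indeed, all the cross terms are at least quadratic in $v$ and involve only points between the radii $r-a$ and $r+a+1$. By (\ref{coerc}),
\[
I(r-a)\leq\frac{C}{C+1}\,I(r+a+1).
\]
Since $\Delta\phi$ is bounded, $\nabla\phi$ is bounded for $\zeta\geq1$, and $I(r)\leq Cr^d$. Iteration gives $I(1)\leq Ce^{-\gamma\zeta(x)}$. The gradient bound turns this into the pointwise estimate (\ref{decay}).

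For a dilute gas, $\mu a^2\leq1/2$, we need an explicit bound as well. Let $\phi$ attain its maximum at $x_0$. Then $V(x_0)\leq\mu$. The function $\phi+\mu\phi(x_0)|x-x_0|^2/2d$ is subharmonic in $\mathbb R^d$. Hence the mean of $\phi$ over a sphere of radius $r\leq a$ about $x_0$ is at least $\phi(x_0)(1-\mu a^2/2d)$. Jensen's inequality applied to $V(x_0)$ gives
\begin{equation}
\max\rho\leq(1-\mu a^2/2d)^{-2}.
\label{max}
\end{equation}
The constants in (\ref{decay}) depend only on $d$, $\mu$, and upper bounds for $a$, $\|\phi\|_\infty$, and $1/\vartheta$. For smooth vessels, they are therefore \textit{uniform in the whole range $\mu a^2\leq1/2$}, if lengths are measured in units of $\mu^{-1/2}$.

\subsection{Small oscillations}

Substituting $\Psi=\sqrt n\,e^{-i\mu t}(\phi+f\cos\omega t-ih\sin\omega t)$ into Eq.~(\ref{gross}) and keeping the linear terms, we get
\begin{equation}
Bf=\omega h,\qquad Ah=\omega f,\qquad A=-\Delta+V-\mu,\qquad B=A+2\phi W\phi ,
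\label{bdg}
\end{equation}
with $f=h=0$ on the walls. Here $A\geq0$ because $A\phi=0$ and $\phi>0$, and $B\geq0$ because it is the second variation of $G$. The levels $0=\omega_0\leq\omega_1\leq\dots$ are the square roots of the eigenvalues of $A^{1/2}BA^{1/2}$.

The \textit{index} of a quadratic form is the largest dimension of a subspace on which it is negative. For $\omega>0$, the number $N(\omega)$ of levels below $\omega$ equals the index of
\begin{equation}
H=\begin{pmatrix}B&-\omega\\-\omega&A\end{pmatrix}.
\label{H}
\end{equation}
To see this, replace the lower right entry by $A_\epsilon=A+\epsilon$ and complete the square in $h$. The index becomes that of $B-\omega^2A_\epsilon^{-1}$, which is the number of eigenvalues of $A_\epsilon^{1/2}BA_\epsilon^{1/2}$ below $\omega^2$. As $\epsilon\downarrow0$, these eigenvalues decrease to $\omega_j^2$, while those of the matrix operator decrease to the eigenvalues of $H$. This proves the claim. If $B$ is invertible, completing the square in $f$ shows that $N(\omega)$ is also the index of $A-\omega^2B^{-1}$.

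Apart from the use of Eq.~(\ref{gross}) and its linearization, no approximation is made in this work.

\section{Bogolyubov dispersion law}
\label{sec3}

\subsection{A vessel of arbitrary shape}

Let $\mathcal N(\omega)=(2\pi)^{-d}\,\mathrm{vol}\{k\in\mathbb R^d:E_b(|k|)<\omega\}$ be the Bogolyubov number of levels per unit volume.

\medskip
\noindent\textbf{Result 1.} \textit{Let $d\geq1$ and $n<n_c$, and let $\omega>0$ differ from the finitely many critical values of $E_b$. For every vessel and every ground state in it,}
\begin{equation}
\bigl|N(\omega)-|\Omega|\,\mathcal N(\omega)\bigr|\leq C\int_\Omega\frac{dx}{1+\zeta(x)},
\label{weyl}
\end{equation}
\textit{where $C$ depends only on $d$, $U$, $n$, and $\omega$.}
\medskip

For a dilated vessel $\Omega=L\Omega_1$, the right-hand side is $o(L^d)$. If the boundary is Lipschitz, as for a box, it is $O(L^{d-1}\ln L)$. A law (\ref{law}) with $q\neq1$ would multiply the coefficient of $|\Omega|$ by about $q^{-d/2}$ at small $\omega$. So such a law can neither replace the Bogolyubov one nor accompany it as another bulk branch.

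The proof adapts to the nonlocal matrix operator $H$ the pointwise Tauberian method of Avakumovi\'c and Freud, which Frank and Larson \cite{fl} developed for the Laplacian in rough domains.

Let $\lambda_i$ and $u_i$ be the eigenvalues and orthonormal eigenfunctions of $H$, and put $\pi_x=\sum_i|u_i(x)|^2\delta_{\lambda_i}$. Let $H_\infty$ be the operator (\ref{H}) in $\mathbb R^d$ with $\phi=1$. Its symbol has the eigenvalues
\[
\lambda_\pm(k)=k^2+w\pm\sqrt{w^2+\omega^2},\qquad\lambda_+\geq\omega,\qquad\lambda_+\lambda_-=E_b^2-\omega^2 .
\]
Its density of states $\pi_\infty$ therefore gives the mass $\mathcal N(\omega)$ to $(-\infty,0)$ and has a bounded density near $0$. Both measures are supported in $[-\omega,\infty)$. It suffices to prove that
\begin{equation}
|\pi_x(-\infty,0)-\mathcal N(\omega)|\leq C/(1+R),\qquad R=\zeta(x).
\label{local}
\end{equation}

\textit{Comparison of heat kernels.} Both $H$ and $H_\infty$ equal $-\Delta$ plus an operator whose kernel is dominated by $C(\delta+W)$. By the Dyson series, their heat kernels are dominated by that of $e^{t\Delta}e^{Ct(1+W)}$. The semigroups thus have norms at most $Ce^{Ct}$ in $L^\infty$ and $Ct^{-d/2}e^{Ct}$ from $L^1$ to $L^\infty$. In particular, $\int e^{-\lambda}d\pi_x\leq C$, which proves (\ref{local}) for bounded $R$.

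For large $R$, put $v(t)=e^{-tH_\infty}\delta_x$. Take a cutoff $\eta$ that equals 1 within distance $R/4$ of $x$ and 0 beyond $R/2$. Duhamel's formula reads
\[
e^{-tH}\delta_x-\eta v(t)=-\int_0^te^{-(t-t')H}\bigl\{(H-H_\infty)\eta+[H_\infty,\eta]\bigr\}v(t')\,dt' .
\]
The coefficients of the first term in braces are $O(e^{-\gamma R})$ by (\ref{decay}). The second term involves $v$ and $\nabla v$ only at points $y$ with $|y-x|\geq R/4-a$. For $i=0,1$, the function $e^{|y-x|}\nabla^iv(t',y)$ has $L^1$ norm at most $Ct'^{-i/2}e^{Ct'}$ and $L^\infty$ norm at most $Ct'^{-(d+i)/2}e^{Ct'}$, because $W$ has a finite range. We use the $L^1$ bound for $t'<t/2$ and the $L^\infty$ bound for $t'>t/2$. Evaluating at $x$ and taking the matrix trace, we find
\begin{equation}
\Bigl|\int e^{-t\lambda}\,d(\pi_x-\pi_\infty)\Bigr|\leq e^{Ct-\gamma R},\qquad t\geq1 .
\label{moments}
\end{equation}

\textit{Polynomial approximation.} Put $z=e^{-\lambda-\omega}=(1+\cos\theta)/2$. We must compare the integrals of $g_0=z^{-1}\mathbf 1_{z>e^{-\omega}}$ against the finite measures $z\,d\pi_x$ and $z\,d\pi_\infty$. As a periodic function of $\theta$, $g_0$ is piecewise Lipschitz, with jumps at two points $\pm\theta_0$.

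Let $\mathcal J$ be the Jackson kernel. It is an even nonnegative trigonometric polynomial of degree at most $M$, with integral 1 and with $\mathcal J\leq CM(1+M|\theta|)^{-4}$ on $[-\pi,\pi]$. For $g_1=M^{-1}+[1+M\,\mathrm{dist}(\theta,\pm\theta_0)]^{-2}$, this bound implies
\[
|g_0-\mathcal J*g_0|\leq Cg_1,\qquad C^{-1}g_1\leq\mathcal J*g_1\leq Cg_1 .
\]
Hence $P_\pm=\mathcal J*g_0\pm C\mathcal J*g_1$ are polynomials in $z$ of degree at most $M$, with $P_-\leq g_0\leq P_+$ and $P_+-P_-\leq Cg_1$. They are uniformly bounded on $[0,1]$, so their coefficients are at most $e^{CM}$. Also, $\int g_1z\,d\pi_\infty\leq C/M$, since $\pi_\infty$ has a bounded density near the jump.

By (\ref{moments}), the left-hand side of (\ref{local}) is now at most $C/M+e^{CM-\gamma R}$. Taking for $M$ a small multiple of $R$ proves (\ref{local}), and integration over $x$ proves Result 1.

\subsection{Individual levels in a convex vessel}
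\label{convex}

Result 1 does not resolve the lowest levels, $\omega\sim1/L$. To describe them, let $0=k_0<k_1\leq\dots$ be the square roots of the eigenvalues of the \textit{Neumann} Laplacian in $\Omega$. Let $\varepsilon_0\leq\varepsilon_1\leq\dots$ be the numbers $E_b(k_j)$ in increasing order.

\medskip
\noindent\textbf{Result 2.} \textit{Let $\Omega=L\Omega_1$, with $\Omega_1$ smooth and convex. Suppose that $\nu\geq0$, or that $\mu a^2$ is below a positive constant depending only on $d$. There is $k_*>0$ such that, for large $L$,}
\begin{equation}
\Bigl|\frac{\omega_j}{ck_j}-1\Bigr|\leq Ck_j\ln\frac1{k_j}\qquad\text{\textit{if} } 0<k_j\leq k_* .
\label{low}
\end{equation}
\textit{Moreover, $\sup_{j\geq1}|\omega_j/\varepsilon_j-1|\to0$ as $L\to\infty$.}
\medskip

We first derive some estimates that will also be used in section~\ref{sec4}. Write $h=\phi s$, so that $-s$ is the amplitude of the phase, and define
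\[
D(s)=\langle\phi s,A\phi s\rangle=\int\rho|\nabla s|^2,\qquad
Y(s)=\iint W(x-y)\rho(x)\rho(y)[s(x)-s(y)]^2 .
\]
By (\ref{decay}), Hopf's lemma, and the boundary gradient estimate,
\begin{equation}
C^{-1}\min(\zeta,1)\leq\phi\leq C\min(\zeta,1),\qquad|\nabla\phi|\leq C .
\label{hopf}
\end{equation}
The function $\zeta$ is concave in $\Omega$. So there is a constant $K$ such that $\rho(x)\rho(y)\leq K\rho(x')$ whenever $x'$ lies on a segment $[x,y]$ of length at most $a$. Integrating $\nabla s$ along such segments gives
\begin{equation}
Y(s)\leq K\mu m_2\,D(s).
\label{Y}
\end{equation}

For $1\leq R\leq R'\leq L/C$, we also have
\begin{equation}
\int_{\zeta<R}s^2\leq C\frac{R}{R'}\int\rho s^2+CRR'D(s).
\label{layer}
\end{equation}
This follows by integrating over the wall two inequalities along each normal. One is $\sup_{[1,2R']}s^2\leq C\int_1^{2R'}(s^2/R'+R's'^2)$. The other is Hardy's inequality
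\begin{equation}
\int_0^1[s-s(1)]^2d\zeta\leq4\int_0^1\zeta^2s'^2d\zeta .
\label{hardy}
\end{equation}

\textit{Positivity of $B$.} We have
\begin{equation}
\langle\phi s,B\phi s\rangle=D+2\int V\rho s^2-Y .
\label{Bform}
\end{equation}
If $K\mu m_2<1$, this is at least $C^{-1}(D+\int V\rho s^2)$. That condition holds for small $\mu a^2$: by the uniformity noted after (\ref{max}), $K$ depends only on $d$ when $\mu a^2\leq1/2$ and $L$ is large. If $\nu\geq0$, the same lower bound follows by combining (\ref{Y}) and (\ref{Bform}) with $B\geq A$.

Since $V\geq\mu/2$ outside a layer of fixed width, (\ref{layer}) with a large fixed $R'$ gives $B\geq C^{-1}$. As $B+\Delta$ is bounded,
\begin{equation}
\langle f,Bf\rangle\geq C^{-1}\|f\|_{H^1}^2 .
\label{gap}
\end{equation}

\textit{A local formula for $B^{-1}$.} Let $\chi$ satisfy $|\chi|\leq C\phi$, $|\nabla\chi|\leq C$, and $B\chi=\phi+e$ with $|e|\leq C\phi$. We claim that
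\begin{equation}
J(s):=\langle\phi s,B^{-1}\phi s\rangle=\int\phi\chi s^2+O\Bigl(D(s)+\int\phi|e|s^2\Bigr).
\label{J}
\end{equation}
By density, we may take $s$ smooth with compact support. The commutator $\mathcal C=B(\chi s)-sB\chi$ acts on $\xi\in H_0^1$ by
\[
\langle\xi,\mathcal C\rangle=\int(\chi\nabla\xi-\xi\nabla\chi)\cdot\nabla s
+2\iint W(x-y)(\phi\xi)(x)(\phi\chi)(y)[s(y)-s(x)] .
\]
Hardy's inequality gives $\|\xi/\phi\|\leq C\|\xi\|_{H^1}$. Together with (\ref{Y}), this shows that $\|\mathcal C\|_{H^{-1}}^2\leq CD$. For $\xi=\chi s$, the first integral is $\int\chi^2|\nabla s|^2$, and the second is $O(Y)$ after symmetrization. So $\langle\chi s,\mathcal C\rangle=O(D)$.

Now put $\mathcal R=\mathcal C+es=B(\chi s)-\phi s$. The claim follows from (\ref{gap}) and the identity
\[
J(s)=\int\phi\chi s^2-\langle\chi s,\mathcal R\rangle+\langle\mathcal R,B^{-1}\mathcal R\rangle .
\]
The proof is unchanged if a constant is added to $B$ and the kernel in $\phi W\phi$ is replaced by an even kernel of smaller modulus, provided (\ref{gap}) still holds.

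\textit{The phonon levels.} The numbers $\omega_j^2$ are the min-max values of $D/J$. Fix a small $k=k_j$; note that $k\geq1/(CL)$. Put
\[
R=\gamma^{-1}\ln(1/k),\qquad\beta=kR,\qquad X=\int\rho s^2+k^{-2}D .
\]
Then $|\rho-1|+|V-\mu|\leq Ck$ for $\zeta>R$. Place the origin inside $\Omega_1$ and let $\Omega'=(1-C_1R/L)\Omega$. For suitable constants, convexity gives $\{\zeta>C_2R\}\subset\Omega'\subset\{\zeta>R\}$.

Inequality (\ref{layer}) with $R'=1/(Ck)$ gives $\int_{\zeta<C_2R}s^2\leq C\beta X$. Use (\ref{J}) with $\chi=\phi/c^2$ and $e=(V/\mu-1)\phi$. It follows that the four quantities
\begin{equation}
c^2J,\qquad\int\rho s^2,\qquad\int_\Omega s^2,\qquad\int_{\Omega'}s^2
\label{four}
\end{equation}
differ from one another by at most $C\beta X$.

For the upper bound, let $s$ lie in the span of the first $j+1$ Neumann eigenfunctions of $\Omega$. Then $\|\nabla s\|\leq k\|s\|$. In a convex domain, the Neumann condition implies $\|\nabla^2s\|\leq\|\Delta s\|\leq k^2\|s\|$ \cite{grisvard}. Applying (\ref{layer}) to the components of $\nabla s$, we get $D\leq(1+C\beta)k^2\|s\|^2$. Thus $X\leq C\|s\|^2$, and (\ref{four}) gives $D/J\leq(1+C\beta)c^2k^2$.

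For the lower bound, note that every $(j+1)$-dimensional space contains some $s\neq0$ whose restriction to $\Omega'$ is orthogonal to the first $j$ Neumann eigenfunctions of $\Omega'$. The next eigenvalue of $\Omega'$ is at least $k^2$ by scaling. Hence $\int_{\Omega'}s^2\leq(1+Ck)k^{-2}D$. Now (\ref{four}) gives first $X\leq Ck^{-2}D$, and then $D/J\geq(1-C\beta)c^2k^2$. This proves (\ref{low}).

\textit{All levels.} Take any sequences $L\to\infty$ and $j=j(L)\geq1$. We may assume that $j/|\Omega|\to t\in[0,\infty]$, and we use Weyl's law for the Laplacian in $\Omega_1$.

If $t=0$, then $k_j\to0$ and eventually $\varepsilon_j=E_b(k_j)$, so (\ref{low}) applies. If $0<t<\infty$, both $\varepsilon_j$ and, by Result 1, $\omega_j$ tend to $\mathcal N^{-1}(t)$; the function $\mathcal N$ is continuous and strictly increasing. If $t=\infty$, then $k_j\to\infty$ and $\varepsilon_j=k_j^2+O(1)$. By (\ref{H}), $\omega_j$ differs by $O(1)$ from the corresponding Dirichlet eigenvalue, which is $k_j^2[1+o(1)]$. In each case $\omega_j/\varepsilon_j\to1$, and Result 2 is proved.

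\section{The second dispersion law}
\label{sec4}

Result 1 leaves room for a branch whose number of levels is proportional to the area of the wall. To find it, let $d\geq2$, and let the gas fill the half-space $x>0$. From now on, $x$ is the normal coordinate, and $y\in\mathbb R^{d-1}$ runs along the wall. For oscillations proportional to $e^{ip\cdot y}$, the operators in Eq.~(\ref{bdg}) become
\[
A_p=-\partial_x^2+V-\mu+p^2,\qquad B_p=A_p+2\phi W_p\phi,\qquad W_p(x)=\int W(x,y)\cos(p\cdot y)\,dy .
\]
We also write $p$ for $|p|$. Note that $\int W_p=w(p)$, $|W_p|\leq W_0$, and $|W_p-W_0|\leq p^2a^2W_0/2$.

By a \textit{wall profile} $\phi(x)$, we mean a limit, as $L\to\infty$, of one-dimensional ground states on $(0,L)$ with the kernel $W_0$. Inequality (\ref{theta}) passes to $W_0$: apply it to functions that do not depend on $y$ in a wide cylinder. Hence (\ref{decay}) holds for these ground states, and a subsequence converges. The limit satisfies (\ref{gs}), (\ref{decay}), (\ref{hopf}), and $B_0\geq0$, and both $\phi'$ and $\phi''$ decay exponentially. The essential spectrum of $B_0$ begins at $\inf b>0$. We call the profile \textit{nondegenerate} if $B_0$ has no zero mode, which is equivalent to (\ref{gap}) for $B_0$.

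\medskip
\noindent\textbf{Result 3.} \textit{Let $d\geq2$ and $n<n_c$.}

\textit{(a) Every wall profile is nondegenerate if $\nu\geq0$ or $\mu a^2\leq1/2$. For any nondegenerate profile and all small $p>0$, the spectrum consists of the continuum $[E_b(p),\infty)$ and exactly one simple level below it,}
\begin{equation}
E_s(p)=E_b(p)\Bigl[1-\frac{\ell^2p^2}{2}+O(p^4)\Bigr],\qquad
\ell=\frac1\mu\Bigl[\int_0^\infty\phi'^2dx+2\langle\phi'',B_0^{-1}\phi''\rangle\Bigr]>0 .
\label{Es}
\end{equation}

\textit{(b) If $\mu a^2\leq1/2$, a level below the continuum exists for every $p>0$ with $pa\leq\pi/2$.}

\textit{(c) Write $E_s(p)=cp[1-\alpha p^2+O(p^4)]$. For a fixed potential, $\alpha\to\langle r^2\rangle/3d$ as $n\to0$. For the point potential, $\alpha=0$.}

\subsection{Stability of the profile}

Estimates (\ref{Y})--(\ref{Bform}) hold on the half-line, so the proof of (\ref{gap}) applies if $\nu\geq0$ or $K\mu m_2<1$.

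Let $\mu a^2\leq1/2$, so that $\mu m_2\leq1/4$. Either $\rho\leq1$, or $\rho$ attains its maximum and (\ref{max}) applies in $\mathbb R^d$. In both cases $\rho<4/3$, and so $\phi''\leq\mu\phi/3$. By the maximum principle, on an interval of length at most $a$, $\phi$ is at least its smaller end value divided by $\cosh(24^{-1/2})$. We can therefore take $K=3/2$, and
\begin{equation}
Y\leq\tfrac38D .
\label{38}
\end{equation}
This proves nondegeneracy.

In both cases, the plane profile is also a true ground state of the half-space. Indeed, for $s=1$ outside a bounded set, Eq.~(\ref{gs}) gives
\[
G(\phi s)-G(\phi)=D(s)+\tfrac12\langle\rho(s^2-1),W\rho(s^2-1)\rangle .
\]
This is nonnegative if $\nu\geq0$. By (\ref{elem}), it is also at least $D-Y/2$, and (\ref{38}) holds in the half-space with the same $K$.

\subsection{Long waves}

For small $p$, the operator $B_p$ satisfies (\ref{gap}) uniformly. Put $b=b(p)$ and
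\[
r_p=(b-B_p)\phi=2[w(p)-W_p\rho]\phi,\qquad v_p=B_p^{-1}r_p,\qquad\ell_p=\int_0^\infty\phi v_p\,dx .
\]
We have $|r_p|\leq Ce^{-\gamma x}$ and $|r_p-r_0|\leq Cp^2e^{-\gamma x}$. Conjugation by $e^{\gamma x}$ changes $B_p:H_0^1\to H^{-1}$ by $O(\gamma)$, so $B_p^{-1}$ is bounded in the weighted spaces when $\gamma$ is small. Consequently, $|v_p|+|v_p'|\leq Ce^{-\gamma x}$, $v_p(0)=0$, and $\ell_p=\ell_0+O(p^2)$.

Pairing $b\phi=B_p\phi+r_p$ with $v_p$ gives the key identity
\begin{equation}
b\,\ell_p=\langle\phi,r_p\rangle+\langle r_p,B_p^{-1}r_p\rangle .
\label{key}
\end{equation}
By Eq.~(\ref{gs}), $r_0=-2\phi''$, so $\langle\phi,r_0\rangle=2\int\phi'^2$. Hence $\ell_0$ is the length $\ell$ of Eq.~(\ref{Es}). \textit{It is positive whatever the shape of the potential and of the profile.}

The dimension of the spectral subspace below $\omega$ is the index of the form
\[
S(s)=\langle\phi s,(A_p-\omega^2B_p^{-1})\phi s\rangle .
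\]
Write $\omega^2=b(p^2-\kappa^2)$ with $0\leq\kappa<p$, so that $\kappa=0$ corresponds to $E_b(p)$. The function $\chi=(\phi+v_p)/b$ solves $B_p\chi=\phi$ exactly. Formula (\ref{J}) with $e=0$ then yields
\begin{equation}
S(s)=[1+O(p^2)]\,D+\kappa^2\int\rho s^2-(p^2-\kappa^2)\int\phi v_ps^2 .
\label{S}
\end{equation}
This resembles the problem of a shallow one-dimensional well \cite{simon}, and we estimate it directly.

Let $\sigma=s(1)$ and $Z=\int\rho(s'+\kappa s)^2$. Integration by parts gives
\begin{equation}
D+\kappa^2\int\rho s^2=Z+\kappa\int\rho's^2 .
\label{Z}
\end{equation}
Inequality (\ref{hardy}) on $(0,1)$ and the Poincar\'e inequality with the weight $e^{-\gamma x}$ on $(1,\infty)$ give
\[
\int e^{-\gamma x}(s-\sigma)^2\leq C\int e^{-\gamma x}\rho s'^2\leq CZ+C\kappa^2\int e^{-\gamma x}s^2 .
\]
For small $\kappa$, the left-hand side is thus at most $C(Z+\kappa^2\sigma^2)$. For any function with $|v|\leq Ce^{-\gamma x}$, it follows that
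\[
\int vs^2=\sigma^2\int v+O\bigl(|\sigma|\sqrt Z+Z+\kappa\sigma^2\bigr).
\]
We apply this to $v=\rho'$, whose integral is 1, and to $v=\phi v_p$. With $\epsilon=\kappa+p^2$, Eqs.~(\ref{S}) and (\ref{Z}) become
\[
S=Z+(\kappa-\ell p^2)\sigma^2+O\bigl(\epsilon Z+\epsilon|\sigma|\sqrt Z+\epsilon^2\sigma^2\bigr).
\]
For small $p$, therefore,
\begin{equation}
\tfrac12Z+(\kappa-\ell p^2-C\epsilon^2)\sigma^2\leq S\leq2Z+(\kappa-\ell p^2+C\epsilon^2)\sigma^2 .
\label{two}
\end{equation}

At $\kappa=0$, the form is nonnegative on the hyperplane $\sigma=0$. So the spectral subspace below $E_b(p)$ has dimension at most one. Now take a large constant $C'$. At $\kappa=\ell p^2+C'p^4$, the form is nonnegative for all $s$. At $\kappa=\ell p^2-C'p^4>0$, it is negative for $s=e^{-\kappa x}$, since then $Z=0$. Hence there is exactly one level, and it has
\begin{equation}
\kappa=\ell p^2+O(p^4).
\label{kappa}
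\end{equation}
The relation $E_s=E_b\sqrt{1-\kappa^2/p^2}$ gives Eq.~(\ref{Es}). Wave packets far from the wall show that every value $E_b(\sqrt{p^2+k^2})$ belongs to the essential spectrum, and these values cover $[E_b(p),\infty)$. This proves (a).

\subsection{Shorter waves}

Let $\mu a^2\leq1/2$ and $pa\leq\pi/2$. Then $0\leq W_p\leq W_0$ and $w(p)>0$. The analogue of (\ref{Bform}) and inequality (\ref{38}) give $B_p\geq p^2$. So Eqs.~(\ref{key}) and (\ref{S}) remain valid, with constants that may depend on $p$.

Since $b'(k)\geq2k(1-\mu m_2)$, the function $b$ increases. Up to a relatively compact term, $A_p-\omega^2B_p^{-1}$ is multiplication by $k^2+p^2-\omega^2/b(\sqrt{k^2+p^2})$ in the sine representation. The spectrum below $E_b(p)$ is therefore discrete.

Take $s=e^{-\kappa x}$ in (\ref{S}) and let $\kappa\to0$. Then $S\to-p^2\ell_p$. By (\ref{key}), it suffices to show that $\langle\phi,r_p\rangle>0$. Since $W_p$ is even,
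\begin{equation}
\langle\phi,r_p\rangle=2w(p)\int\rho(1-\rho)\,dx+\int W_p(z)\int_{-\infty}^\infty[\rho(x+z)-\rho(x)]^2dx\,dz .
\label{feyn}
\end{equation}
At $p=0$, the left-hand side is $2\int\phi'^2$, while the last term is at most $\mu m_2\int\rho'^2\leq\frac43\int\phi'^2$. Hence $\int\rho(1-\rho)>0$. The right-hand side of (\ref{feyn}) is then positive for all the $p$ considered, which proves (b).

\subsection{The role of the non-point interaction}

Since $E_b^2=2\mu p^2+(1-\mu m_2)p^4+O(p^6)$, Eq.~(\ref{Es}) gives
\begin{equation}
\alpha=\frac{2\mu\ell^2-1+\mu m_2}{4\mu}.
\label{alpha}
\end{equation}
Differentiating Eq.~(\ref{gs}) gives $A_0\phi'=-V'\phi$, and therefore
\[
B_0(x\phi')=r_0-\phi\,\Gamma,\qquad\Gamma(x)=\int zW_0(z)\rho'(x-z)\,dz .
\]
Thus $v_0=x\phi'+B_0^{-1}(\phi\Gamma)$, and
\begin{equation}
\ell=\tfrac12\int_0^\infty(1-\rho)\,dx+\int_0^\infty\phi\,B_0^{-1}(\phi\Gamma)\,dx .
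\label{ell2}
\end{equation}

Choose the unit of length so that $\mu=2$. For the point potential, $\phi=\tau:=\tanh x$ and $\Gamma=0$. Then $\ell=1/2$ and $\alpha=0$.

For a fixed non-point potential, the limit $n\to0$ means $a\to0$ and $m_2\to0$ in these units. The constants in (\ref{decay}), (\ref{hopf}), and (\ref{gap}) stay uniform. The function $\rho$, extended by zero, has a Lipschitz derivative, and $|\rho''|\leq Ce^{-\gamma x}$. So $V-2\rho=O(m_2e^{-\gamma x})$. Every limit of the profiles then solves the equation for the point potential, with the values 0 at the wall and 1 at infinity. Hence $\phi\to\tau$ in $C^2[0,\infty)$. Taylor's formula and dominated convergence give
\[
(V-2\rho)/m_2\to(\tau^2)'',\qquad\Gamma/m_2\to-2(\tau^2)'' .
\]
These limits, and the next two, are in $L^2$ with a weight $e^{\gamma x}$, $\gamma$ small.

Subtracting the equations for $\phi$ and $\tau$, we obtain
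\[
[-\partial_x^2+2(\phi^2+\phi\tau+\tau^2)-2](\phi-\tau)=-(V-2\rho)\phi .
\]
The operator on the left and $B_0$ both converge strongly to $B_*=-\partial_x^2+6\tau^2-2$. Their inverses are uniformly bounded in the weighted space. Therefore,
\[
(\phi-\tau)/m_2\to\psi,\qquad B_0^{-1}(\phi\Gamma)/m_2\to2\psi,\qquad\psi=-B_*^{-1}[\tau(\tau^2)''] .
\]
Direct differentiation gives
\[
(\tau^2)''=2(1-\tau^2)(1-3\tau^2),\qquad B_*(x\tau')=4\tau(1-\tau^2),\qquad B_*\tau''=-12\tau(1-\tau^2)^2 .
\]
Hence $\psi=x\tau'+\tau''/2$ and $\int_0^\infty\tau\psi=\frac12-\frac13=\frac16$. Equation (\ref{ell2}) now reads
\[
\ell=\frac12-\frac{m_2}{6}+\frac{m_2}{3}+o(m_2).
\]
In arbitrary units, this is $2\mu\ell^2=1+\mu m_2/3+o(\mu m_2)$. By (\ref{alpha}), $\alpha\to m_2/3$. This completes the proof of Result 3.

\section{Solution structure}
\label{sec5}

Away from the walls, every mode in a vessel obeys the Bogolyubov wave equation with exponential accuracy. Let $\xi$ be a test function supported in $\{\zeta>R\}$. Using (\ref{decay}) once in each of Eqs.~(\ref{bdg}), we get
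\[
\bigl|\langle[E_b^2(|\nabla|)-\omega^2]\xi,h\rangle\bigr|\leq Ce^{-\gamma R}\|\xi\|_{H^2}\bigl(\|h\|+\omega\|f\|\bigr).
\]
The surface mode lies below $E_b(p)$ because its normal wave number is imaginary.

Its shape follows from (\ref{two}). The eigenfunction has $S=0$, so $Z\leq Cp^4\sigma^2$ by (\ref{kappa}). Integrating the equation for $s'+\kappa s$ shows that $s$ differs from $\sigma e^{-\kappa(x-1)}$ in $L^2(1,\infty)$ by at most $C\sqrt Z/\kappa\leq C|\sigma|$. This is a relative error $O(p)$. The mode thus penetrates to the depth $1/(\ell p^2)$.

The length $\ell$ has a simple meaning. By the implicit function theorem, a nondegenerate profile lies on a smooth branch of solutions parametrized by $\mu$. Differentiating Eq.~(\ref{gs}) along it gives $v_0=2\mu\,\partial_\mu\phi$, so
\[
\ell=-\mu\frac{d}{d\mu}\int_0^\infty(1-\rho)\,dx .
\]
The inequality $\ell>0$ says that the layer near the wall is more compressible than the bulk. Sound is slowed in this layer, which acts as a waveguide.

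\section{Thermodynamics}
\label{sec6}

Since $H\geq-\Delta-C-\omega$, we have $N(\omega)\leq C|\Omega|(1+\omega)^{d/2}$. Result 1 and dominated convergence then give, for $\Omega=L\Omega_1$,
\[
\lim_{L\to\infty}\frac1{|\Omega|}\sum_{j\geq1}\frac{\omega_j}{e^{\omega_j/k_BT}-1}
=\int\frac{d^dk}{(2\pi)^d}\,\frac{E_b(k)}{e^{E_b(k)/k_BT}-1}.
\]
A summand with $\omega_j=0$ is understood as its limit $k_BT$. The same argument applies to the heat capacity. For the ideal gas of quasiparticles, the bulk values of both quantities therefore coincide with those under periodic BCs, for any shape of the vessel and all $n<n_c$.

\section{Comparison with experiment}
\label{sec7}

Nearly uniform gases are now prepared in box traps \cite{gaunt}, and sound has been measured in a two-dimensional box \cite{ville}. At low temperature, its velocity is close to the Bogolyubov value. The law with $q=2^{-d}$ would give half of that value.

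The surface curve should be sought in channels wider than $1/(\ell p^2)$. In a dilute gas, $\ell\approx(2\mu)^{-1/2}$ is of the order of the healing length. For the step potential of Ref.~\cite{source}, Result 3 gives $\alpha\to a^2/[3(d+2)]$.

The sign of $\alpha$ matters for a flow along the wall. In a dilute gas $b(k)$ increases, so the Landau velocity of the bulk modes is exactly $c$. For any non-point potential of our class and a sufficiently low density, $\alpha>0$, and hence
\[
\inf_pE_s(p)/p<c .
\]
A perfectly smooth hard wall thus lowers the Landau velocity. The coefficient $\alpha$ is of the order of the squared interaction radius, so gases with a large soft core are the natural place to look for this effect. Real walls have a finite steepness, which we have not taken into account.

\section{Conclusions}

We have studied the linearized Gross equation under zero BCs, keeping the exact ground state. The bulk dispersion law is the Bogolyubov one in every dimension, in a vessel of any shape, and at all densities below crystallization. The bulk curve with $q=2^{-d}$ is absent.

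For $d\geq2$, a plane wall carries a second curve, given by Eq.~(\ref{Es}). It was known for the point potential. Identity (\ref{key}) shows that it exists for all finite-range repulsive potentials of our class in a dilute gas, and at every density if $\nu\geq0$. At low density, the non-point part of the interaction makes this mode slower than sound.

Some cases remain open. If $\nu$ changes sign and $\mu a^2>1/2$, Eq.~(\ref{Es}) is conditional on the nondegeneracy of the wall profile. The surface curve was obtained only for a plane wall. All the results concern the mean-field equation (\ref{gross}); quantum corrections to it were not considered.

\begin{thebibliography}{99}

\bibitem{bog} N.N. Bogoliubov, J. Phys. USSR \textbf{11}, 23 (1947).

\bibitem{gross} E.P. Gross, Phys. Rev. \textbf{106}, 161 (1957).

\bibitem{liquid} M.D. Tomchenko, Ukr. J. Phys. \textbf{59}, 123 (2014); see also arXiv:1211.1723.

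\bibitem{source} M. Tomchenko, \textit{Two dispersion curves for a one-dimensional interacting Bose gas under zero boundary conditions}, arXiv:1404.0557.

\bibitem{later} M.D. Tomchenko, \textit{Low-lying energy levels of a one-dimensional weakly interacting Bose gas under zero boundary conditions}, arXiv:1710.00326.

\bibitem{gaudin} M. Gaudin, Phys. Rev. A \textbf{4}, 386 (1971).

\bibitem{pikh} P.V. Pikhitsa, arXiv:1405.5035.

\bibitem{pf} P.V. Pikhitsa and U.R. Fischer, \textit{Exact surface-wave spectrum of a dilute quantum liquid}, arXiv:1812.08002.

\bibitem{kt} E.A. Kuznetsov and S.K. Turitsyn, Sov. Phys. JETP \textbf{67}, 1583 (1988).

\bibitem{gz} G. Gui and P. Zhang, \textit{Semiclassical limit of Gross-Pitaevskii equation with Dirichlet boundary condition}, arXiv:1911.03241.

\bibitem{ln} M. Lewin and P.T. Nam, \textit{Positive-density ground states of the Gross-Pitaevskii equation}, arXiv:2310.03495.

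\bibitem{widman} K.-O. Widman, Manuscripta Math. \textbf{5}, 299 (1971).

\bibitem{fl} R.L. Frank and S. Larson, \textit{Riesz means asymptotics for Dirichlet and Neumann Laplacians on Lipschitz domains}, arXiv:2407.11808.

\bibitem{grisvard} P. Grisvard, \textit{Elliptic Problems in Nonsmooth Domains} (Pitman, Boston, 1985), Chap.~3.

\bibitem{simon} B. Simon, Ann. Phys. (N.Y.) \textbf{97}, 279 (1976).

\bibitem{gaunt} A.L. Gaunt, T.F. Schmidutz, I. Gotlibovych, R.P. Smith, and Z. Hadzibabic, Phys. Rev. Lett. \textbf{110}, 200406 (2013).

\bibitem{ville} J.L. Ville \textit{et al.}, Phys. Rev. Lett. \textbf{121}, 145301 (2018).

\end{thebibliography}
\end{document}
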